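\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\DeclarePairedDelimiter\ceil\lceil\rceil
\DeclarePairedDelimiter\floor\lfloor\rfloor
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\val}{val}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Choosability with Absolute Defect and Clustering]{Choosability of Sparse Graphs\\ with Absolute Defect and Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colouring has \emph{defect} $d$ if no vertex has more than $d$ neighbours of its own colour, and \emph{clustering} $c$ if no monochromatic component has more than $c$ vertices. Graphs with maximum average degree at most $m$ need $\floor{\frac m2}+1$ colours for either quantity to be bounded. This many colours are known to suffice, by Havet and Sereni and by Hendrey and Wood for defect, and by Grzesik, Kopfov\'a, Kucheriya, Li and Prorok for clustering, but all the known bounds grow at least linearly with $m$. We remove the dependence on $m$. For $0<\epsilon\leq2$, we prove that every graph with maximum average degree at most $2k-\epsilon$ is $k$-choosable with defect $O(1/\epsilon)$, which is optimal up to an absolute constant factor for every $k$. We then prove that every such graph is $k$-choosable with clustering depending only on $\epsilon$. In particular, there is one constant $c$ such that for every integer $m$, every graph with maximum average degree at most $m$ is $(\floor{\frac m2}+1)$-choosable with clustering $c$.
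\end{abstract}

\maketitle

\section{Introduction}

The \emph{maximum average degree} $\mad(G)$ of a graph $G$ is the largest average degree of a non-empty subgraph of $G$. This paper asks how close to proper a colouring of $G$ can be when only about $\frac12\mad(G)$ colours are available. There are two standard measures. Given a colouring of the vertices, consider the spanning subgraph formed by the edges whose ends share a colour. The colouring has \emph{defect} $d$ if this subgraph has maximum degree at most $d$. It has \emph{clustering} $c$ if the components of this subgraph, called \emph{monochromatic components}, each have at most $c$ vertices.

We work with lists. A \emph{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colours, and an \emph{$L$-colouring} colours each $v$ from $L(v)$. A graph is \emph{$k$-choosable} with defect $d$ (or clustering $c$) if it has an $L$-colouring with defect $d$ (or clustering $c$) whenever all lists have size at least $k$. The survey of Wood~\cite{Wood} covers the area.

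\subsection{Defective Choosability}

Havet and Sereni~\cite{HS} showed that graphs with maximum average degree at most $m$ are $k$-choosable with bounded defect if and only if $m<2k$. The best previous quantitative result for general $k$ is due to Hendrey and Wood.

\begin{thm}[\cite{HW}]\label{HWthm}
For $k\geq1$ and $d\geq0$, if $\mad(G)<2k-\frac{2k}{d+2}$, then $G$ is $k$-choosable with defect $d$.
\end{thm}

Our first result shows that the gap below $2k$ need not grow with $k$.

\begin{thm}[\S\ref{Defect}]\label{MainDefect}
There is a constant $C$ such that for all $k\geq1$ and $0<\epsilon\leq2$, every graph $G$ with $\mad(G)\leq2k-\epsilon$ is $k$-choosable with defect $\floor{C/\epsilon}$.
\end{thm}

Thus for all $d\geq C$ and all $k$, the condition $\mad(G)\leq2k-\frac Cd$ guarantees defect $d$. A standard example, recalled in \S\ref{Defect}, shows that $\mad(G)\leq2k-\frac{2}{d+2}$ does not. So the threshold is $2k-\Theta(1/d)$, uniformly in $k$.

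\subsection{Clustered Choosability}

Let $m:=\mad(G)$. Kopreski and Yu~\cite{KY} obtained clustering $2$ with $\floor{\frac34m}+1$ colours. Hendrey and Wood~\cite{HW} extended this to lists. They also obtained clustering $9$ from lists of size $\floor{\frac7{10}m}+1$, and clustering $O(m)$ from lists of size $\floor{\frac23m}+1$. The number of colours was recently brought down to the optimum by Grzesik, Kopfov\'a, Kucheriya, Li and Prorok.

\begin{thm}[\cite{GKKLP}]\label{Gthm}
For $k,c\geq1$, if $\mad(G)<2k-\frac{2k}{c+1}$, then $G$ is $k$-colourable with clustering $c$.
\end{thm}

Theorem~\ref{Gthm} still trades colours against clustering. With $\floor{\frac m2}+1$ colours its clustering bound is at least linear in $m$, and for fixed clustering $c$ it uses about $(\frac12+\frac1{2c})m$ colours. Our main result attains the optimal number of colours and absolutely bounded clustering at the same time.

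\begin{thm}[\S\ref{Cluster}]\label{MainCluster}
For every $\epsilon>0$ there is an integer $c(\epsilon)$ such that for all $k\geq1$, every graph $G$ with $\mad(G)\leq2k-\epsilon$ is $k$-choosable with clustering $c(\epsilon)$.
\end{thm}

\begin{cor}\label{Integer}
There is a constant $c$ such that for every integer $m\geq0$, every graph $G$ with $\mad(G)\leq m$ is $(\floor{\frac m2}+1)$-choosable with clustering $c$.
\end{cor}

Theorems~\ref{MainDefect} and~\ref{MainCluster} are new even for ordinary colourings. Our constants are enormous, so Theorems~\ref{HWthm} and~\ref{Gthm} remain better for small $k$. We have not been able to decide whether $c(\epsilon)=O(1/\epsilon)$, or whether $\mad(G)\leq2k-2$ already implies $k$-choosability with clustering $2$. The latter statement would contain the theorem of Cushing and Kierstead~\cite{CK} that planar graphs are $4$-choosable with defect $1$.

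\subsection{Generalisation}

As in \cite{HW}, small dense subgraphs can be allowed. Let $\mad(G,n_0)$ be the largest average degree of a subgraph of $G$ on at least $n_0$ vertices, or $0$ if there is none.

\begin{thm}[\S\ref{Applications}]\label{Extension}
For $k,n_0\geq1$ and $0<\epsilon\leq2$, every graph $G$ with $\mad(G,n_0)\leq2k-\epsilon$ is $k$-choosable with defect $\max\{\floor{C/\epsilon},n_0-2\}$, and is $k$-choosable with clustering $\max\{c(\epsilon),n_0-1\}$.
\end{thm}

\subsection{Method}

We arrange the vertices in layers and colour from the top down. Each vertex has almost one colour in its list for each neighbour far above it, and a small positive amount for each neighbour below it. The layers maximise a potential built from a reversible random walk on $\ZZ$ (\S\ref{Walks}). Such extremal choices go back to Lov\'asz~\cite{Lovasz}. The closest precedent is the proof of Theorem~\ref{Gthm}, which splits each edge between its ends according to Bradley--Terry weights and then minimises a weighted potential.

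The shortfall in ``almost one'' is recovered because neighbours that choose at random repeat colours, an idea familiar from the semi-random method~\cite{MR}. The tools for this are in \S\ref{Local}.

\section{Definitions}\label{Definitions}

Graphs are finite and simple, and $e(S)$ is the number of edges of $G[S]$. For $0<\sigma\leq\frac12$, a graph $G$ with list-assignment $L$ is \emph{$\sigma$-sparse} if
\[
e(S)\leq\sum_{v\in S}\bigl(|L(v)|-2\sigma\bigr)\qquad\text{for all }S\subseteq V(G).
\]
If $\mad(G)\leq2k-\epsilon$ with $0<\epsilon\leq 2$ and all lists have size at least $k$, then $(G,L)$ is $\frac\epsilon4$-sparse. We prove both main theorems for $\sigma$-sparse pairs.

We use the following standard consequence of the integrality of network flows.

\begin{lem}\label{Flow}
Let $P$ be a finite set of ordered pairs, with a number $x_{uv}\in[0,1]$ for each $(u,v)\in P$. Then some subset of $P$ has each $u$ as first entry at most $\ceil{\sum_vx_{uv}}$ times, and each $v$ as second entry at least $\floor{\sum_ux_{uv}}$ times.
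\end{lem}

\section{Using Reversible Walks}\label{Walks}

Let $w\colon\ZZ\to[1,\infty)$ be bounded. Let $q(a,b)=q(b,a)\geq0$ be defined for distinct integers, with $\sum_bq(a,b)\leq1$ for each $a$, and with $\sum_{a<0\leq b}q(a,b)<\infty$. The \emph{$(q,w)$-walk} is the Metropolis chain that steps from $a$ to $b\neq a$ with probability $q(a,b)\min\{1,w(b)/w(a)\}$, and otherwise stays at $a$. Given $y\colon V(G)\to\ZZ$, write
\[
\pi(v,u):=\PP\bigl(\text{one step from $y(v)$ ends strictly below $y(u)$}\bigr).
\]

\begin{lem}\label{Layers}
If $(G,L)$ is $\sigma$-sparse, then there is $y\colon V(G)\to\{0,1,2,\dots\}$ such that
\begin{equation}\label{Budget}
|L(v)|\geq\sigma+\sum_{u\in N(v)}\pi(v,u)\qquad\text{for every vertex }v.
\end{equation}
\end{lem}

\begin{proof}
Let $\mu(i,j)$ be $w(i)$ times the probability of stepping from $i$ to $j$. Then $\mu$ is symmetric and $\sum_j\mu(i,j)=w(i)$. For $a,b\geq0$, let $\omega(a):=\sum_{0\leq i<a}w(i)$, and let $\kappa(a,b)$ be the sum of $\mu(i,j)$ over all $i<a$ and $j<b$ with $\max\{i,j\}\geq0$. Then $\kappa$ is symmetric, and $\kappa(a,b)\leq\omega(\min\{a,b\})+\kappa_0$, where $\kappa_0:=\sum_{i<0\leq j}\mu(i,j)<\infty$. Define
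\[
\Phi(y):=\sum_{uv\in E(G)}\kappa(y(u),y(v))-\sum_v\bigl(|L(v)|-\sigma\bigr)\,\omega(y(v)).
\]
With $S_i:=\{v:y(v)>i\}$, sparsity gives
\[
\Phi(y)\leq\kappa_0|E(G)|+\sum_{i\geq0}w(i)\Bigl(e(S_i)-\sum_{v\in S_i}(|L(v)|-\sigma)\Bigr)\leq\kappa_0|E(G)|-\sigma\sum_vy(v).
\]
Hence $\Phi$ has a maximiser $y$. Since $\kappa(a+1,b)-\kappa(a,b)=\sum_{j<b}\mu(a,j)$, increasing $y(v)$ by $1$ changes $\Phi$ by $w(y(v))\bigl(\sum_{u\in N(v)}\pi(v,u)-|L(v)|+\sigma\bigr)$. This is at most $0$.
\end{proof}

\section{Using the Local Lemma}\label{Local}

Fix $\theta:=10^{-50}$. Let $(X_u)_{u\in U}$ be finitely many independent random variables. Each event $E$ below comes with a non-empty \emph{support}, a subset of $U$ whose variables determine $E$. We write $|E|$ for the size of the support, and $u\in E$ if $u$ lies in it.

The first lemma is a version of the Lov\'asz Local Lemma~\cite{EL} in which a few bad events may occur at each variable. Conclusions of this kind also arise from the partial resampling method of Harris and Srinivasan~\cite{HaS}. We give a direct proof.

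\begin{lem}\label{LLL}
Let $\tau\geq1$ be an integer. Consider a finite family of events such that
\[
\sum_{E\ni u}|E|\,e^{4\theta|E|}\,\PP(E)\leq2\theta\tau\qquad\text{for each }u\in U.
\]
Then in some outcome, each $u\in U$ lies in fewer than $\tau$ of the events that occur.
\end{lem}

\begin{proof}
Let $x_E:=|E|e^{4\theta|E|}\PP(E)/\tau$. For a subfamily $\mathcal S$, let $n_u(\mathcal S)$ be the number of events in $\mathcal S$ that contain $u$ and occur, and let
\[
Z(\mathcal S):=\EE\prod_{u\in U}\max\{0,1-n_u(\mathcal S)/\tau\}.
\]
We prove by induction on $|\mathcal S|$ that $Z(\mathcal S\cup\{E\})\geq(1-x_E)Z(\mathcal S)$. Then $Z$ is positive on the whole family, as required.

Let $\mathcal S'$ consist of the events in $\mathcal S$ whose support avoids that of $E$. By induction, $Z(\mathcal S)\geq(1-2\theta)^{|E|}Z(\mathcal S')\geq e^{-4\theta|E|}Z(\mathcal S')$. Adding $E$ affects the product only when $E$ occurs, and then lowers $|E|$ factors by at most $1/\tau$ each. The product of the other factors is at most the product defining $Z(\mathcal S')$, which is independent of $E$. So
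\[
Z(\mathcal S)-Z(\mathcal S\cup\{E\})\leq\tfrac{|E|}{\tau}\,\PP(E)\,Z(\mathcal S')\leq x_EZ(\mathcal S).\qedhere
\]
\end{proof}

From now on each $X_u$ is either a colour, which $u$ \emph{chooses}, or is blank, and each $u$ has a real parameter $r(u)>0$. A \emph{test} of \emph{size} $\rho$ is a triple $(\Lambda,W,F)$, where $\Lambda$ is a set of $\rho$ colours, and $W\subseteq U$ is a set of at most $4\rho$ \emph{members}. A member $u$ is \emph{big} if $r(u)>\rho^{20}$, and is \emph{small} otherwise. Finally, $F$ is a function of the variables of the small members that changes by at most $1$ when one variable changes. A test has the following events.
\begin{itemize}
\item If there are $n\geq1$ small members, the test \emph{fails} when $F<\EE F-2\sqrt\theta\,n-\rho^{2/3}$. This event is supported on the small members.
\item Two big members \emph{clash} when both choose colours in $\Lambda$. This event is supported on those two members.
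\end{itemize}

\begin{lem}\label{Round}
For each $K\geq1$ there is $\rho_0(K)$ such that the following holds for every integer $\tau\geq1$. Suppose we have finitely many tests, all of size at least $\rho_0(K)$, and finitely many further events called \emph{patterns}, such that for each $u\in U$:
\begin{enumerate}[(i)]
\item $u$ chooses each colour with probability at most $K/r(u)$;
\item for each $\rho$, at most $\tau\rho^{13}r(u)$ tests of size $\rho$ have $u$ as a member;
\item $\sum2^{|E|}\PP(E)\leq\theta\tau$, where the sum is over the patterns $E\ni u$.
\end{enumerate}
Then in some outcome, each $u$ lies in fewer than $\tau$ of the failures, clashes and patterns that occur. In particular, if $\tau=1$ then none occurs.
\end{lem}

\begin{proof}
We bound the sum in Lemma~\ref{LLL}. Since $|E|e^{4\theta|E|}\leq2^{|E|}$, patterns contribute at most $\theta\tau$. McDiarmid's inequality~\cite{McD} gives $\PP(F<\EE F-z)\leq e^{-2z^2/n}$, so a test fails with probability at most $\exp(-8\theta n-\frac12\rho^{1/3})$. By (ii), $u$ is a small member of at most $\tau\rho^{33}$ tests of size $\rho$. Hence failures and clashes contribute at most
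\[
\sum_{\rho\geq\rho_0}\Bigl(\tau\rho^{33}\cdot4\rho\,e^{-\rho^{1/3}/2}+\tau\rho^{13}r(u)\cdot4\rho\cdot4\cdot\frac{K\rho}{r(u)}\cdot\frac{K\rho}{\rho^{20}}\Bigr).
\]
The second term equals $16K^2\tau\rho^{-4}$, so the sum is at most $\theta\tau$ for large $\rho_0$.
\end{proof}

We use two particular kinds of test. In a \emph{survival test}, $|\Lambda|=\ceil{|W|/2}$, each member chooses each colour with probability at most $\frac12$, and $F$ counts the colours of $\Lambda$ that no small member chooses. In a \emph{waste test}, each member is non-blank with probability exactly $\eta:=10^{-3}$ and chooses each colour with probability at most $10^{-8}$, and
\[
F:=\sum_{\alpha\in\Lambda}\max\{0,Y_\alpha-2\}+\sum_{\alpha\notin\Lambda}Y_\alpha,
\]
where $Y_\alpha$ is the number of small members choosing $\alpha$. We take $\rho_0(K)$ to be non-decreasing in $K$, and large enough for the next lemma.

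\begin{lem}\label{Tests}
Consider a test of sufficiently large size $\rho$ that does not fail.
\begin{enumerate}[(a)]
\item If it is a survival test, then $F\geq|W|/64+1$.
\item If it is a waste test with $n\geq\rho/4000$ small members, then $F\geq10^{-22}n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu_\alpha$ be the expected number of small members choosing $\alpha$.

(a) Since $1-p\geq4^{-p}$ for $0\leq p\leq\frac12$, and $\sum_\alpha\mu_\alpha\leq2\rho$, convexity gives $\EE F\geq\sum_{\alpha\in\Lambda}4^{-\mu_\alpha}\geq\rho/16$. So $F\geq\rho/16-4\sqrt\theta\rho-\rho^{2/3}\geq\rho/32+1$.

(b) Let $\nu:=\eta/8000$. We have $\sum_\alpha\mu_\alpha=\eta n$, and the colours in $\Lambda$ with $\mu_\alpha<\nu$ contribute at most half of this sum. Suppose $\mu_\alpha\geq\nu$. Greedily form $3\floor{\mu_\alpha/\nu}$ disjoint groups of small members, each with total probability of choosing $\alpha$ between $\nu/6$ and $\nu/3$. Each group contains a member choosing $\alpha$ with probability at least $\nu/12$, independently. Arrange the groups in triples. If all three groups succeed in $j\geq1$ of the triples, then $Y_\alpha-2\geq j$. So $\alpha$ contributes at least $\floor{\mu_\alpha/\nu}(\nu/12)^3\geq\mu_\alpha\nu^2/3456$ to $\EE F$. Every colour outside $\Lambda$ contributes $\mu_\alpha$. Hence $\EE F\geq\eta n\nu^2/6912\geq10^{-21}n$, and the claim follows.
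\end{proof}

\section{Defective Choosability and Maximum Average Degree}\label{Defect}

The following result implies Theorem~\ref{MainDefect}.

\begin{thm}\label{SparseDefect}
Every $\sigma$-sparse pair $(G,L)$ has an $L$-colouring with defect $O(1/\sigma)$, where the implied constant is absolute.
\end{thm}

\begin{proof}
Let $\delta>0$ be a sufficiently small absolute constant. Let $\xi_t:=\sigma\delta^t/10$ and $T_t:=\delta^{-t/2}$. Apply Lemma~\ref{Layers} with $w\equiv1$ and $q(a,b):=\sigma\delta^{|a-b|}/20$, and call $y(v)$ the \emph{level} of $v$. If $u$ is $t$ levels above $v$, then
\begin{equation}\label{DefectCosts}
\pi(v,u)\geq1-\xi_t\quad(t\geq1),\qquad\qquad\pi(u,v)\geq\sigma\delta^{t+1}/20\quad(t\geq0).
\end{equation}
Let $r(v):=\sigma+\sum\pi(v,u)$, summed over the neighbours $u$ with $y(u)\leq y(v)$. Call $v$ \emph{rigid} if $r(v)<4$.

\smallskip\noindent\emph{Hosts.}
Some higher neighbours of $v$ will be named \emph{hosts} of $v$. They are the only higher neighbours whose colour $v$ may take. Rigid hosts are named now, and the others during the colouring. For a rigid neighbour $u$ lying $t\geq1$ levels above $v$, let $x_{uv}:=\delta^{t-1}$, and let $x(v):=\sum_ux_{uv}$. By \eqref{DefectCosts}, $\sum_vx_{uv}\leq80/(\sigma\delta^2)$. By Lemma~\ref{Flow}, we may give each $v$ at least $\floor{x(v)}$ rigid hosts, so that each rigid vertex is a host $O(1/\sigma)$ times.

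Give a neighbour lying $t\geq1$ levels above $v$ a \emph{charge} at $v$. The charge is $\frac12$ for a rigid host, $1+2\xi_t$ for any other rigid vertex, and $1-\xi_t$ for a non-rigid vertex. At any time, let $R(v)$ be $|L(v)|$ minus the charges of the higher neighbours coloured so far. By \eqref{Budget} and \eqref{DefectCosts}, we always have
\[
R(v)\geq r(v)+\tfrac12\floor{x(v)}-\sigma\delta\,x(v)\geq r(v)-\sigma\delta\geq0.9\,r(v).
\]

A colour in $L(v)$ has \emph{value} $0$ if it appears on a higher neighbour of $v$ that is not a host. Otherwise its value is $\max\{0,1-h/8\}$, where $h$ is the number of hosts of $v$ on which it appears. Let $\val(v)$ be the total value, and let $A(v)$ be the set of colours with positive value. So $|A(v)|\geq\val(v)$.

\smallskip\noindent\emph{The colouring.}
We colour the levels from the top down. We maintain that for each $v$ and $t\geq0$, just before level $y(v)+t$ is coloured,
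\begin{equation}\label{DefectInv}
\val(v)\geq(1-\xi_t)R(v)-\xi_tT_t.
\end{equation}
Initially $\val(v)=R(v)$. For $t=0$, \eqref{DefectInv} gives $|A(v)|\geq r(v)/2>0$.

Consider the current level. First give each of its rigid vertices $u$ any colour from $A(u)$. For a lower neighbour $v$, this reduces $\val(v)$ by at most $\frac18$ if $u$ is a host of $v$, and by at most $1\leq(1-\xi_t)(1+2\xi_t)$ otherwise. So \eqref{DefectInv} still holds with the same $t$.

Now let each non-rigid vertex $u$ of the level choose uniformly from $A(u)$. Each colour has probability at most $2/r(u)\leq\frac12$. For each edge within the level that has a non-rigid end, take as a pattern the event that it is monochromatic, supported on its non-rigid ends. Since $u$ has at most $20r(u)/(\sigma\delta)$ neighbours in its level, Lemma~\ref{Round}(iii) holds with $\tau:=\ceil{160/(\theta\sigma\delta)}$.

Suppose that $v$ lies $t\geq1$ levels below, and has $n$ non-rigid neighbours in the current level. If $n>T_t$, introduce a survival test with these neighbours as members and with $\Lambda\subseteq A(v)$. This is possible since $\val(v)\geq(1-\xi_t)^2n-\xi_tT_t\geq n/2$. Its size satisfies $\rho\geq\frac12\delta^{-t/2}\geq\rho_0(2)$. Hence $\pi(u,v)\geq\sigma/(320\rho^4)$ for each member $u$, and Lemma~\ref{Round}(ii) follows. Colour by the outcome given by Lemma~\ref{Round}. Whenever a failure or clash occurs in the test for $v$, name every vertex in its support a host of $v$.

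We check \eqref{DefectInv} for $t-1$, writing $R'$ and $\val'$ for the new values at $v$. If $\val(v)$ has dropped by $z\leq n$, then
\begin{equation}\label{Drop}
\val'\geq(1-\xi_t)R'-\xi_tT_t+(1-2\xi_t)n-z.
\end{equation}
If $n\leq1000R'+T_t$, this is at least $(1-2001\xi_t)R'-3\xi_tT_t$, which suffices as $\delta$ is small. So assume $n>1000R'+T_t$. In particular, $v$ has a test. If $v$ gained at least $n/1000$ hosts, then $z\leq n-7n/8000\leq(1-2\xi_t)n$, and \eqref{Drop} again suffices.

Suppose that $v$ gained fewer than $n/1000$ hosts. At most one big member that is not a host chose a colour in $\Lambda$. Either the test failed and all small members are hosts, or Lemma~\ref{Tests}(a) applies. In both cases at least $n/64$ colours of $\Lambda$ were chosen by no member other than hosts. Each had value at least $\frac18$, so $\val'\geq\frac18(\frac n{64}-\frac n{1000})\geq\frac n{1000}>R'$. This proves \eqref{DefectInv}.

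\smallskip\noindent\emph{The defect.}
A vertex $u$ shares its colour with at most $7$ higher neighbours. It shares its colour with a lower neighbour only if it is a host of that neighbour. If $u$ is rigid, then it has $O(1/\sigma)$ neighbours in its level and is a host $O(1/\sigma)$ times. If $u$ is not rigid, then each same-coloured neighbour in its own level or below corresponds to a different occurring event that contains $u$. There are fewer than $\tau=O(1/\sigma)$ such events.
\end{proof}

The dependence on $\epsilon$ in Theorem~\ref{MainDefect} is best possible, by the following standard example (see \cite{Wood}). Take the complete $(d+1)$-ary tree of height $k$, and join each vertex to all of its ancestors. In a colouring with defect $d$, one of the $d+1$ subtrees at the root avoids the colour of the root. By induction, $k$ colours do not suffice. Assign each edge to its lower end, and then move $\frac1{d+2}$ of each leaf--parent edge to the parent. No vertex receives more than $k-\frac1{d+2}$, so the maximum average degree is at most $2k-\frac2{d+2}$.

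\section{Clustered Choosability and Maximum Average Degree}\label{Cluster}

This section proves the following result, which implies Theorem~\ref{MainCluster}.

\begin{thm}\label{SparseCluster}
Every $\sigma$-sparse pair $(G,L)$ has an $L$-colouring with clustering bounded by a function of $\sigma$.
\end{thm}

Here is the plan. Most vertices take a colour that appears on at most one earlier neighbour. Then monochromatic components never merge, and an earlier neighbour costs only half a colour. To stop components growing, we group the layers into blocks, and charge almost a whole colour for a neighbour in a higher block. The walk that achieves this has a slight drift, which leaves a little less than half a colour for some edges inside a layer. We recover that loss by first colouring a few random vertices, which waste colours. Finally, vertices with short lists cannot be relied on to choose randomly, so a vertex with too many such neighbours far above it takes the colour of a host.

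We fix constants in the following order:
\begin{gather*}
M:=10^8+2\rho_0(1),\qquad\beta:=10^{-30}\sigma/M,\qquad\lambda:=1+\beta,\qquad B:=\ceil{48/(\beta\theta)},\\
M_1:=\ceil{10^4B+2\rho_0(2/\beta)},\qquad N:=3(M_1+1)B+2,\qquad J:=2\cdot129^{3N}.
\end{gather*}
Then let $\delta>0$ be sufficiently small in terms of all of these, and let $D$ be an integer with $2\lambda^{-D}\leq\delta^2$. Everything depends only on $\sigma$.

\subsection{Layers}

An integer $a$ has \emph{level} $\floor{a/2}$. It is \emph{upper} if it is odd, and \emph{lower} if it is even. Level $i$ belongs to \emph{block} $\floor{i/D}$. For $a$ in level $i$, let $w(a):=\lambda^{\,i\bmod D}$. Let $q$ be symmetric, with non-zero values
\begin{align*}
q(2i,2i+1)&:=205\beta,&q(2i+1,2i+3)&:=\tfrac12-203\beta,\\
q(2i+1,2i+2)&:=200\beta,&q(2i,2i+2)&:=\tfrac12-207\beta,
\end{align*}
and $q(a,a+2j):=\frac12\delta^{j-1}$ for $j\geq2$. These last values total at most $\delta$ in each direction, so $\sum_bq(a,b)\leq1$. Take $y$ from Lemma~\ref{Layers}. Each vertex $v$ inherits from $y(v)$ its level $\ell(v)$, its block, and whether it is upper or lower.

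\begin{claim}\label{Costs}
Let $uv$ be an edge with $t:=\ell(u)-\ell(v)\geq0$.
\begin{enumerate}[(a)]
\item $\pi(v,u)\geq\frac12+\beta$, unless $t=0$ and $u$ is lower, in which case $\pi(v,u)\geq\frac12-204\beta$.
\item If $v$ is lower, then $\pi(v,u)\geq\frac12-8\beta$ for $t=0$, and $\pi(v,u)\geq\frac12+200\beta$ for $t\geq1$.
\item If $t\geq2$ then $\pi(v,u)\geq1-\delta^{t-1}$. If $u$ is in a higher block than $v$, then $\pi(v,u)\geq1-\delta^2$.
\item If $t\geq1$ then $\pi(u,v)\geq\frac12\delta^t\lambda^{-\min\{t+1,D\}}\geq\delta^{2t}$.
\end{enumerate}
\end{claim}

\begin{proof}
Descending $j$ levels multiplies $w$ by at least $\lambda^{-\min\{j,D\}}$. From an upper integer, the walk increases with probability at most $\frac12-3\beta+\delta$. It moves to a smaller level with probability at least $(\frac12-203\beta)/\lambda\geq\frac12-204\beta$, and hence decreases with probability at least $\frac12+\beta$. From a lower integer, it increases with probability at most $\frac12-2\beta+\delta$, moves to a higher level with probability at most $\frac12-207\beta+\delta$, and decreases with probability at least $(\frac12-7\beta)/\lambda$. This gives (a) and (b).

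The walk rises by at least $t\geq2$ levels with probability at most $\sum_{j\geq t}\frac12\delta^{j-1}\leq\delta^{t-1}$. Rising $j$ levels into a higher block multiplies $w$ by at most $\lambda^{j-D}$. So the walk enters a higher block with probability at most $\sum_{j\geq1}\delta^{j-1}\lambda^{j-D}\leq2\lambda^{-D}$. This gives (c). For (d), consider the step from $y(u)$ to $y(u)-2(t+1)$.
\end{proof}

\subsection{The Schedule}

Working from the top level down, we classify each vertex as \emph{ordinary} or \emph{special}, and call some ordinary vertices \emph{rigid}. Suppose that all levels above that of $v$ have been classified. A neighbour $u$ of $v$, with $t:=\ell(u)-\ell(v)$, is \emph{remote} from $v$ if
\begin{itemize}
\item $t\geq3$, or
\item $t=2$ and $u$ is special, or
\item $u$ is ordinary and lies in a higher block than $v$.
\end{itemize}
All other neighbours, including those with $t\leq0$, are \emph{close} to $v$. Let $x_{uv}:=\delta^{\max\{0,t-3\}}$ and
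\[
r(v):=\sigma+\sum_{u\text{ close to }v}\pi(v,u),\qquad\qquad x(v):=\sum_{u\text{ rigid, remote from }v}x_{uv}.
\]
Then $v$ is special if $x(v)\geq\delta^{-3/2}r(v)$, and is ordinary otherwise. It is rigid if it is ordinary and $r(v)<M_1$.

Let $Q(v)$ be the set of neighbours close to $v$ with $t\geq0$. By Claim~\ref{Costs}(a),
\begin{equation}\label{Qbound}
|Q(v)|\leq3r(v)\qquad\text{and}\qquad\tfrac12|Q(v)|\leq(1+612\beta)r(v)-\sigma.
\end{equation}

By Claim~\ref{Costs}(d), $x_{uv}\leq2\lambda^D\delta^{-3}\pi(u,v)$ whenever $u$ is remote from $v$. So by Lemma~\ref{Flow}, we may give each special vertex $v$ a set of $h(v)\geq\floor{x(v)}\geq x(v)/2$ rigid remote neighbours, its \emph{hosts}, so that no vertex is a host more than $H:=\ceil{2\lambda^D\delta^{-3}M_1}$ times. Ordinary vertices have no hosts.

A \emph{candidate} is an ordinary lower vertex $v$ with $r(v)\geq M$ that has fewer than $r(v)/4$ close neighbours in higher levels. Put the ordinary upper vertices in \emph{group} 1, the candidates in group 2, and the other ordinary lower vertices in group 3. The \emph{class} of an ordinary vertex $v$ is $\min\{\floor{r(v)},M_1\}$. Partition each level into $B$ \emph{batches} so as to minimise the number of edges inside batches. Then each $v$ has at most $3r(v)/B$ neighbours in its batch.

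The colouring has a \emph{stage} $i$ for each $i$ from the top level down to $-1$. Stage $i$ consists of the following $N$ \emph{rounds}, some of which may be empty.
\begin{enumerate}[(1)]
\item A \emph{seed round}, in which the candidates of level $i$ take part, and some are coloured.
\item A \emph{join round} for each triple (group, class, batch), in lexicographic order. It colours the remaining ordinary vertices of level $i$ with that triple.
\item A \emph{special round}, which colours the special vertices of level $i+1$.
\end{enumerate}
A join round of class less than $M_1$ is \emph{rigid}, since all its vertices are. Note that when an ordinary vertex $v$ takes part in a round, every coloured neighbour close to $v$ is ordinary, lies in $Q(v)$, and lies in the block of $v$.

Every round is coloured using Lemma~\ref{Round} with $\tau=1$ and $K\leq2/\beta$, so no failure, clash or pattern ever occurs. The distributions are given in \S\ref{Rounds}. In non-rigid rounds, no colour is chosen with probability more than $\frac12$.

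\subsection{Remote Neighbours}\label{Remote}

A \emph{blocker} of $v$ is a neighbour remote from $v$ that is not a host of $v$. At any time, let $L^\circ(v)$ be the set of colours in $L(v)$ that appear on no blocker of $v$. The vertex $v$ will be coloured from $L^\circ(v)$.

Fix $v$, and number the rounds before stage $\ell(v)$ backwards as $s=1,2,\dots$. All neighbours remote from $v$ are coloured in these rounds. Let $\delta_1:=\delta$, and let $\delta_s:=\delta^{\max\{2,\ceil{s/N}-1\}}$ for $s\geq2$. Suppose that a remote neighbour $u$, lying $t$ levels above $v$, takes part in round $s$. If $u$ is ordinary, then $s\geq2$ and $\ceil{s/N}=t$, so $\delta_s=\delta^2x_{uv}$. If $u$ is special, then $s=(t-2)N+1$. In both cases, using Claim~\ref{Costs}(c),
\begin{equation}\label{Discount}
\pi(v,u)\geq1-\delta_s\qquad\text{and}\qquad\delta_s\leq\delta^{t/2}.
\end{equation}
For $s\geq0$, let $\xi_s:=\sum_{j\geq\max\{s,1\}}129^{j-s}\delta_j$. The sequence $(\delta_j)$ is non-increasing and $\delta_{j+3N}\leq\delta\cdot\delta_j$. Hence $\xi_0\leq129J\delta$, and for $s\geq1$,
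\[
\delta_s\leq\xi_s\leq J\delta_s\qquad\text{and}\qquad\xi_{s-1}\geq129\,\xi_s.
\]

Give a blocker $u$ of $v$ the \emph{charge} $1+2J\delta^2x_{uv}$ if $u$ is rigid, and $\pi(v,u)$ otherwise. Let $R(v)$ be $|L(v)|$ minus the charges of the blockers coloured so far. By \eqref{Budget} and \eqref{Discount}, we always have $R(v)\geq r(v)+(1-\delta^2)h(v)-3J\delta^2x(v)$, where $h(v):=0$ for ordinary $v$. Thus
\begin{equation}\label{Rbound}
R(v)\geq(1-3J\sqrt\delta)\,r(v)\ \text{ if $v$ is ordinary},\qquad R(v)\geq0.9\,h(v)\ \text{ if $v$ is special}.
\end{equation}

We maintain the following inequality just before round $s$ for each $s\geq1$, and with $s=0$ at the start of stage $\ell(v)$:
\begin{equation}\label{Inv}
|L^\circ(v)|\geq(1-\xi_s)R(v)-\sqrt{\xi_s}.
\end{equation}
It holds initially. It is preserved by a rigid round, since each blocker coloured there has charge $1+2J\delta_s\geq1/(1-\xi_s)$.

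Suppose that round $s$ is not rigid, and that $n$ blockers of $v$ take part in it. If $n>\xi_s^{-1/2}$, include in the round a survival test with these blockers as members and with $\Lambda\subseteq L^\circ(v)$. This is possible since $|L^\circ(v)|\geq(1-\xi_s)^2n-\sqrt{\xi_s}\geq n/2$. By Lemma~\ref{Tests}(a) and the absence of clashes, after the round we then have
\begin{equation}\label{Survive}
|L^\circ(v)|\geq n/64.
\end{equation}
Say $n'\leq n$ blockers are actually coloured, and let $R'$ be the new value of $R(v)$. Each has charge at least $1-\xi_s$, so afterwards
\[
|L^\circ(v)|\geq(1-\xi_s)R'-2\xi_sn'-\sqrt{\xi_s}.
\]
If $n'\leq64R'+\xi_s^{-1/2}$, this is at least $(1-129\xi_s)R'-3\sqrt{\xi_s}$. Otherwise \eqref{Survive} applies and $|L^\circ(v)|>R'$. In both cases \eqref{Inv} holds for $s-1$.

These survival tests meet the requirements of Lemma~\ref{Round}. Indeed, suppose that a member $u$ lies $t$ levels above $v$. By \eqref{Discount}, the size of the test satisfies
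\[
\rho\geq\tfrac12(J\delta_s)^{-1/2}\geq\delta_s^{-1/3}\geq\delta^{-t/6}\geq\rho_0(2/\beta).
\]
By Claim~\ref{Costs}(d), $\pi(u,v)\geq\rho^{-12}$. As $v$ is close to $u$, it follows that $u$ is a member of at most $\rho^{12}r(u)$ survival tests of size $\rho$. The tests added in \S\ref{Rounds} include $u$ at most $3r(u)$ more times per round, so Lemma~\ref{Round}(ii) holds in every round.

From the start of stage $\ell(v)$ the set $L^\circ(v)$ no longer changes. By \eqref{Rbound} and \eqref{Inv},
\begin{equation}\label{Final}
|L^\circ(v)|\geq(1-\tfrac\beta4)\,r(v)\ \text{ if $v$ is ordinary},\qquad|L^\circ(v)|\geq0.8\,h(v)\ \text{ if $v$ is special}.
\end{equation}
For ordinary $v$, fix at that moment a set $\Lambda(v)\subseteq L^\circ(v)$ of size $\ceil{(1-\frac\beta4)r(v)}$.

\subsection{The Rounds}\label{Rounds}

We now describe the rounds of stage $i$, assuming that all earlier rounds have been carried out, and verify Lemma~\ref{Round}(i) and (iii).

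An ordinary vertex $u$ taking part in a round will have a set $A(u)$ of at least $\beta r(u)$ available colours. Call a colour $\alpha$ \emph{popular} at $u$ if, at the start of the round,
\[
\sum_v\frac1{|L^\circ(v)|}>\frac4{\beta\delta^4},
\]
where the sum is over the uncoloured neighbours $v$ of $u$ with $0\leq\ell(u)-\ell(v)\leq2$ and $\alpha\in L^\circ(v)$. By Claim~\ref{Costs}, $u$ has at most $r(u)/\delta^4$ neighbours in these three levels. So at most $\beta r(u)/4\leq|A(u)|/4$ colours are popular at $u$.

\medskip\noindent\textbf{The seed round.}
For a candidate $u$, let $A(u)$ consist of the colours in $L^\circ(u)$ that appear on no neighbour. By \eqref{Final} and the definition of a candidate, $|A(u)|\geq r(u)/2$. Call $\alpha$ \emph{crowded} at $u$ if $\sum1/|A(u')|>24$, summed over the neighbours $u'$ of $u$ in this round with $\alpha\in A(u')$. At most $3r(u)/24\leq|A(u)|/4$ colours are crowded at $u$.

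With probability $\eta$, let $u$ choose uniformly among the colours of $A(u)$ that are neither popular nor crowded. Otherwise $X_u$ is blank, and $u$ waits for its join round. Each colour has probability at most $2\eta/|A(u)|\leq1/r(u)\leq10^{-8}$, so we may take $K=1$.

For each ordinary $v$ in level $i$ with $r(v)\geq M$, add the waste test with colour set $\Lambda(v)$ whose members are the neighbours of $v$ in this round. It has size at least $\rho_0(1)$, and has at most $3r(v)\leq4|\Lambda(v)|$ members.

The patterns are the events that a given connected set of $j_0$ vertices all choose one colour. If a vertex can choose $\alpha$, then its neighbours choose $\alpha$ with total probability at most $48\eta$. There are at most $4^{j_0-1}$ rooted plane trees on $j_0$ vertices. Summing over their embeddings rooted at $u$, the sum in (iii) is at most $2^{j_0}(192\eta)^{j_0-1}$. This is at most $\theta$ for a suitable absolute constant $j_0$.

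\medskip\noindent\textbf{The join rounds.}
For $v$ in a join round, let $A(v)$ consist of the colours in $L^\circ(v)$ that appear on at most one neighbour.

\begin{claim}\label{Available}
$|A(v)|\geq\beta r(v)$.
\end{claim}

\begin{proof}
Write $r:=r(v)$ and $Q:=Q(v)$. Let $Z:=\sum_{\alpha\in\Lambda(v)}\min\{2,n_\alpha\}$, where $n_\alpha$ is the number of neighbours coloured $\alpha$. All these neighbours lie in $Q$, so $Z\leq|Q|$. Since $|A(v)|\geq|\Lambda(v)|-Z/2$, it suffices to show that $Z/2\leq(1-\frac54\beta)r$.

If $r<M$, this follows from \eqref{Qbound}, as $\sigma\geq614\beta M$. So assume $r\geq M$. If $v$ is in group 3, then at least $r/4$ vertices of $Q$ lie in higher levels. Claim~\ref{Costs}(b) then gives $|Q|/2\leq r-50\beta r+24\beta r$, which suffices.

Now let $v$ be in group 1 or 2, and let $p$ be the number of candidates in level $i$ adjacent to $v$. Every lower vertex of level $i$ coloured so far is a candidate. So Claim~\ref{Costs}(a) gives $(\frac12+\beta)Z\leq r+205\beta p$. This suffices if $p\leq r/1000$.

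Finally let $p>r/1000$. By \eqref{Qbound} and the choice of $\beta$, it suffices to show that $|Q|-Z\geq10^{-26}r$. Suppose that at least $r/2000$ members of the waste test for $v$ are small. Its function $F$ satisfies $|Q|-Z\geq F$, and $F\geq10^{-22}r/2000$ by Lemma~\ref{Tests}(b), as required.

Otherwise at least $r/2000$ members are big. At most one of these took a colour from $\Lambda(v)$ in the seed round. If $r<M_1$, then they all have larger class than $v$, so their join rounds come later. Hence $|Q|-Z\geq r/2000-1$. If $r\geq M_1$, then they all have class $M_1$, so they are spread over $B$ join rounds. In each of these that has taken place, at most one took a colour from $\Lambda(v)$, by the tests added below. Hence $|Q|-Z\geq r/2000-B-1$. Both bounds are at least $r/4000$.
\end{proof}

Let each $u$ in the round choose uniformly among the colours of $A(u)$ that are not popular. By Claim~\ref{Available}, $|L^\circ(u)|\leq|A(u)|+3r(u)\leq4|A(u)|/\beta$. So each colour has probability at most
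\begin{equation}\label{Spread}
\frac2{|A(u)|}\leq\min\Bigl\{\frac2{\beta r(u)},\ \frac8{\beta|L^\circ(u)|}\Bigr\}.
\end{equation}
We take $K=2/\beta$. In a non-rigid round, \eqref{Spread} is at most $2/(\beta M_1)\leq\frac12$.

For each ordinary $v$ in level $i$ with $r(v)\geq M_1$, add the test with colour set $\Lambda(v)$ and $F\equiv0$, whose members are the neighbours of $v$ in this round. Its size is at least $\rho_0(2/\beta)$, and its only purpose is to exclude clashes.

There are two kinds of pattern. The first is that two adjacent vertices of the round choose the same colour. For each $u$, these contribute at most $\frac{3r(u)}B\cdot4\cdot\frac2{\beta r(u)}\leq\theta/2$ to (iii). The second is that $j_1$ given neighbours of an already coloured vertex $z$ all choose the colour of $z$. To choose $j_1$, we need the following bound.

\begin{claim}
The expected number of neighbours of $z$ that choose the colour of $z$ in this round is at most $\mu:=128\beta^{-2}\delta^{-6}$.
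\end{claim}

\begin{proof}
Suppose that a neighbour $u$ can choose the colour $\alpha$ of $z$. Then $z$ is close to $u$. So $z$ is ordinary, lies in the same block, and is at most two levels above $u$. Therefore no ordinary blocker of $u$ has been coloured since the start of the round that coloured $z$. Since that moment, $L^\circ(u)$ has changed only in the special rounds numbered $s=1$ and $s=N+1$ for $u$, where $\xi_s\geq\delta^2$.

Say such a round contains $n$ blockers of $u$. Either $n\leq1/\delta$ and $L^\circ(u)$ stays non-empty, or at least $n/64$ colours remain by \eqref{Survive}. So each of the two rounds divides $|L^\circ(u)|$ by at most $2/\delta$. Since $\alpha$ was not popular at $z$, \eqref{Spread} bounds the expectation by $\frac8\beta\cdot\frac4{\delta^2}\cdot\frac4{\beta\delta^4}$.
\end{proof}

Each colour in $A(u)$ appears on at most one neighbour $z$ of $u$. So patterns of the second kind contribute at most $2^{j_1}\mu^{j_1-1}/(j_1-1)!$ to (iii). This is at most $\theta/2$ for a suitable $j_1$ depending only on $\sigma$.

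\medskip\noindent\textbf{The special round.}
Let $v$ be a special vertex in level $i+1$. Let $A(v)$ consist of the colours in $L^\circ(v)$ that appear on at most one host of $v$ and on no neighbour close to $v$. Each coloured neighbour $u$ close to $v$ has level at least $i$, so $\pi(v,u)\geq\delta/3$ by Claim~\ref{Costs}. There are thus at most $3r(v)/\delta\leq6\sqrt\delta\,h(v)$ of them. By \eqref{Final},
\[
|A(v)|\geq(0.8-0.5-6\sqrt\delta)\,h(v)\geq\tfrac14h(v)\geq\tfrac18\delta^{-3/2}r(v).
\]
Let $v$ choose uniformly from $A(v)$. Each colour has probability at most $\min\{\frac12,1/r(v)\}$. The patterns are that two adjacent vertices of the round choose the same colour. They contribute at most $3r(v)\cdot4/|A(v)|\leq96\delta^{3/2}\leq\theta$ to (iii).

\subsection{The Components}

\begin{proof}[Proof of Theorem~\ref{SparseCluster}]
We have shown that every round can be carried out, so we obtain an $L$-colouring of $G$. First consider the monochromatic components of the subgraph induced by the ordinary vertices. Each lies within one block, since ordinary neighbours in higher blocks are blockers. A seed round creates components with fewer than $j_0$ vertices, and does not touch older components. In a join round, no two adjacent new vertices share a colour, each new vertex has at most one older neighbour of its colour, and each older vertex gains fewer than $j_1$ neighbours of its colour. So components never merge, and each grows by a factor of at most $j_1$ per round. The ordinary vertices of a block are coloured within $DN$ rounds. Hence each of these components has at most $j_0j_1^{DN}$ vertices.

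Now let $v$ be special. At the end of its round, $v$ has at most one neighbour of its colour, and that neighbour is a host of $v$. A neighbour $v'$ coloured later avoids the colour of $v$, since either $v$ is a blocker of $v'$, or $v'$ is special and $v$ is close to $v'$. So special vertices only add isolated vertices, and at most $H$ leaves at each ordinary vertex. The clustering is at most $j_0j_1^{DN}(H+1)$, which depends only on $\sigma$.
\end{proof}

\section{Thickness, Stack and Queue Layouts}\label{Applications}

We first deduce the version that allows small dense subgraphs.

\begin{proof}[Proof of Theorem~\ref{Extension}]
Let all lists have size at least $k$. Let $S\subseteq V(G)$ be a smallest set maximising $e(S)-(k-\frac\epsilon2)|S|$. Either $S=\emptyset$ or this quantity is positive, so $|S|\leq n_0-1$. By maximality, every $T\subseteq V(G)\setminus S$ satisfies
\[
e(T)+\sum_{v\in T}|N(v)\cap S|\leq(k-\tfrac\epsilon2)|T|.
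\]
Colour $S$ arbitrarily from its lists. For each other vertex, delete from its list the colours of its neighbours in $S$. With these lists $G-S$ is $\frac\epsilon4$-sparse, so Theorems~\ref{SparseDefect} and~\ref{SparseCluster} apply. No edge leaving $S$ is monochromatic.
\end{proof}

We finish with the classes used as applications in \cite{HW}. A graph has \emph{$g$-thickness} at most $t$ if it is a union of $t$ graphs of Euler genus at most $g$, and \emph{thickness} is the case $g=0$. Such a graph on $n$ vertices has at most $3t(n+g)$ edges, so $\mad(G,6tg+1)\leq6t+1$. A graph is a \emph{$k$-stack graph} (respectively, a \emph{$k$-queue graph}) if its vertices can be ordered and its edges split into $k$ sets, so that no two edges in a set cross (respectively, nest). These graphs have maximum average degree less than $2k+2$ and $4k$ respectively; see \cite{HW,Wood}. Taking $\epsilon=1$ gives the following.

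\begin{cor}
There is a constant $c$ such that for all $g\geq0$ and $k,t\geq1$:
\begin{itemize}
\item every graph with $g$-thickness $t$ is $(3t+1)$-choosable with clustering $\max\{c,6tg\}$;
\item every $k$-stack graph is $(k+2)$-choosable with clustering $c$;
\item every $k$-queue graph is $(2k+1)$-choosable with clustering $c$.
\end{itemize}
\end{cor}

For $k$-stack graphs, $k+2$ colours are necessary even if the clustering may depend on $k$~\cite{Wood}.

\end{document}
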